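\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amssymb,dsfont,enumerate,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\un}{\mathds{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Gu}{\mathcal{G}^{(0)}}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Necessary and sufficient conditions for groupoid models of boundary quotients of left cancellative monoids}
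\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schwartz proved that the boundary quotient of a left cancellative monoid $S$ is the reduced C$^*$-algebra of the boundary groupoid, provided that $S$ is C$^*$-regular on the boundary and a certain exotic norm is the reduced norm. We replace these hypotheses by necessary and sufficient ones. Regularity gives way to a condition on $S$ involving only foundation sets and Parseval frames in $\C^n$. It comes from a criterion for weak containment of regular representations of \'etale groupoids with arbitrary isotropy groups. When $C_r^*(S)$ is exact, the whole question is decided by quasi-regular representations of the isotropy groups. We construct a monoid which satisfies the conclusion of Schwartz's theorem and neither of its hypotheses, and a submonoid of a group for which the conclusion fails.
\end{abstract}

\maketitle

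\section*{Introduction}

A boundary quotient is related to a semigroup C$^*$-algebra as the Cuntz algebra is related to its Toeplitz extension. Such quotients have been studied for right LCM monoids and for submonoids of groups, see \cite{Star}, \cite{LS} and \cite{KKLL}. For an arbitrary left cancellative monoid $S$, Schwartz \cite{Sch} defined the boundary quotient as $C_r^*(S)/I$, where $I$ is the ideal given by the foundation sets. Two \'etale groupoids with a common unit space $\Omega$ are attached to $S$: a reduction $\G_P(S)$ of Paterson's groupoid, and Spielberg's groupoid $\G(S)$, see \cite{NS} and \cite{Sp}. Let $\G$ be either of them and let $\partial\G$ be its reduction to the boundary $\dO$. We say that $\partial\G$ \emph{models} the boundary quotient if there is an isomorphism $C_r^*(S)/I\cong C_r^*(\partial\G)$ matching the canonical generators. By \cite[Theorems~2.12 and~2.23]{Sch} this is the case if
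\begin{gather}
S\text{ is C$^*$-regular on the boundary (strongly so, if $\G=\G_P(S)$), and}\label{eq:hyp1}\\
\text{the exotic norm on $C_c(\partial\G)$ given by $C_r^*(\G)/C_r^*(\G\setminus\partial\G)$ is the reduced norm.}\label{eq:hyp2}
\end{gather}

Our aim is to determine exactly when $\partial\G$ is a model. A net in an invariant set $Y$ of units may converge to all elements of a subgroup of an isotropy group $\G_x^x$. Write $\X_Y(x)$ for the set of these \emph{limit subgroups}, and $\X_S(x)$ when $Y$ is the set of principal characters. Hypothesis~\eqref{eq:hyp1} says that $\X_S(x)$ contains the trivial subgroup for every $x\in\dO$. This ensures that the regular representation $\rho_x$ is weakly contained in $\bigoplus_{y\in Y}\rho_y$, a principle going back to Khoshkam and Skandalis \cite{KS}. We show in Theorem~\ref{thm:frame} that, in any \'etale groupoid, this weak containment is \emph{equivalent} to the following property:
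\begin{equation}\label{eq:frameintro}
\begin{gathered}
\text{for every finite $F\subseteq\G_x^x$ the space $\C^F$ has a Parseval frame,}\\
\text{each member of which is constant on the cosets of some $H\in\X_Y(x)$.}
\end{gathered}
\end{equation}

This containment problem was solved for torsion-free isotropy groups by Neshveyev and Schwartz \cite{NS}. When $Y$ is the set of Hausdorff points it is the problem of deciding whether the singular ideal vanishes. In that setting Brix, Gonzales, Hume and Li \cite{BGHL} gave an answer under a finiteness assumption. Hume \cite{H1} gave one in terms of quasi-regular representations when the isotropy groups are amenable, and one involving the groupoid near $x$ in general. His recent preprint \cite{H2} states an algebraic criterion, again under an amenability assumption; see Remark~\ref{rem:hume}. Property~\eqref{eq:frameintro} involves only finite subsets of the isotropy group, and no amenability is assumed. The passage from amenable to arbitrary groups uses the Furstenberg boundary.

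Translating~\eqref{eq:frameintro} into the language of foundation sets gives a condition on $S$ which we call \emph{frame regularity on the boundary}. Our main result, Theorem~\ref{thm:main}, says that it holds if and only if the canonical map $C_r^*(S)/I\to C_r^*(\partial\G)$ exists. In the presence of~\eqref{eq:hyp2} it is therefore necessary and sufficient for $\partial\G$ to be a model. Without~\eqref{eq:hyp2} there are exactly two further obstructions, one coming from nonamenable limit subgroups and one from ghost operators. If $C_r^*(S)$ is exact, a theorem of Nishikawa \cite{Nis} removes the ghosts, and we find in Theorem~\ref{thm:exact} that $\partial\G$ is a model if and only if
\begin{equation}\label{eq:weakeq}
\bigoplus_{H\in\X_S(x)}\lambda_{\G_x^x/H}\quad\text{is weakly equivalent to}\quad\bigoplus_{H\in\X_\dO(x)}\lambda_{\G_x^x/H}\quad\text{for all }x\in\dO.
\end{equation}
The same theorem characterizes~\eqref{eq:hyp2} when $C_r^*(\G)$ is exact. Finding such a characterization is a problem raised in the introduction of \cite{Sch}.

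Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:weak} treats general groupoids, and Section~\ref{sec:models} contains the main theorems. In Section~\ref{sec:example} we construct a monoid for which $\partial\G$ is a model although~\eqref{eq:hyp1} and~\eqref{eq:hyp2} both fail. A variant of it settles the question left open after \cite[Proposition~2.24]{Sch}. In Section~\ref{sec:relations} we show that the three conditions of Theorem~\ref{thm:main} are independent. In particular,~\eqref{eq:hyp2} cannot simply be deleted from Schwartz's theorem, even for right LCM monoids or for submonoids of groups. The two further obstructions are analytic, and we do not have a combinatorial description of them.

\section{Preliminaries on Groupoids and Boundary Quotients}\label{sec:prelim}

\subsection{Limit Subgroups}
Let $\G$ be a locally compact \'etale groupoid with Hausdorff unit space $\Gu$. As usual, $C_c(\G)$ is the span of the spaces $C_c(V)$ for open bisections $V$, and $C^*(\G)$ is its enveloping C$^*$-algebra. We write $\prec$ and $\sim$ for weak containment and weak equivalence.

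Fix a unit $x$ and put $\Gamma=\G_x^x$. A subgroup $H\leq\Gamma$ gives a representation $\rho_H$ of $C^*(\G)$ on $\ell^2(\G_x/H)$, with cyclic vector $\delta_H$ and corresponding state $\varphi_H$:
$$
\rho_H(f)\delta_{gH}=\sum_{h\in\G_{r(g)}}f(h)\delta_{hgH},\qquad \varphi_H(f)=\sum_{h\in H}f(h)\qquad(f\in C_c(\G)).
$$
For $H=\{x\}$ we write $\rho_x$ and $\varphi_x$. Note that
\begin{equation}\label{eq:columns}
\|\rho_H(a)\delta_{gH}\|^2=\varphi_{gHg^{-1}}(a^*a)\qquad(a\in C^*(\G),\ g\in\G_x).
\end{equation}
For a set $\X$ of subgroups of $\Gamma$, let $\lambda_\X=\bigoplus_{H\in\X}\lambda_{\Gamma/H}$ be the sum of the quasi-regular representations. For an invariant set $Y\subseteq\Gu$, let $\rho_Y=\bigoplus_{y\in Y}\rho_y$, acting on $\ell^2(\G_Y)$.

\begin{definition}[cf.~\cite{BGHL}, \cite{H1}]
For an ultrafilter $\omega$ on $Y$ converging to $x$, let $H_\omega$ be the set of all limits of $\omega$ in $\G$. The sets $H_\omega$ are the \textbf{limit subgroups} of $Y$ at $x$, and $\X_Y(x)$ denotes the collection of them.
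\end{definition}

The following facts are standard.

\begin{lemma}\label{lem:limit}
Let $Y\subseteq\Gu$ be invariant.
\begin{enumerate}[(i)]
\item $\X_Y(x)$ is a set of subgroups of $\Gamma$ which is closed in $\{0,1\}^\Gamma$, and $g\X_Y(x)g^{-1}=\X_Y(r(g))$ for $g\in\G_x$.
\item We have $\lim_{y\to\omega}\varphi_y=\varphi_{H_\omega}$. In particular $\rho_H\prec\rho_Y$ for $H\in\X_Y(x)$.
\item If $L\leq\Gamma$ and $\lambda_{\Gamma/L}\prec\lambda_\X$, then $\rho_L\prec\bigoplus_{H\in\X}\rho_H$.
\item Let $C\subseteq\Gu$ be compact and $a\in C^*(\G)$. Then $\varphi_H(a^*a)=0$ for all $x\in C$ and $H\in\X_Y(x)$ if and only if $\inf_U\sup_{y\in U\cap Y}\varphi_y(a^*a)=0$, where $U$ runs over the neighbourhoods of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Continuity of the groupoid operations shows that $H_\omega$ is a subgroup of $\Gamma$. If $V$ is an open bisection containing $g\in\Gamma$, then $g\in H_\omega$ exactly when $V\cap Y\in\omega$. Hence $\omega\mapsto H_\omega$ is continuous on the compact set of ultrafilters converging to $x$. Moving $\omega$ along a bisection through $g\in\G_x$ conjugates $H_\omega$ by $g$.

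(ii) Let $f\in C_c(V)$ for an open bisection $V$. If $V\cap H_\omega=\{h\}$, then $f(y)\to f(h)$. If $V\cap H_\omega=\emptyset$, then no member of $\omega$ is contained in the compact support of $f$ in $V$, so $f(y)\to0$.

(iii) The compression of $\rho_H(f)$ to $\ell^2(\Gamma/H)$ is $\lambda_{\Gamma/H}(f|_\Gamma)$. Thus $\varphi_L$ is a limit of convex combinations of vector states of the $\rho_H$, $H\in\X$.

(iv) This follows from (ii), since an ultrafilter on $Y$ contains all the sets $U\cap Y$ exactly when it converges to a point of $C$.
\end{proof}

\subsection{The Boundary Quotient}
We follow the notation of \cite{Sch}. Let $S$ be a left cancellative monoid with identity $e$, left inverse hull $I_\ell(S)$ and constructible right ideals $\J(S)$. Let $\bar\J(S)$ consist of the sets $X\setminus\bigcup_{i=1}^mX_i$ with $X,X_i\in\J(S)$ and $m\geq0$. The algebra $C_r^*(S)$ is generated by the partial isometries $\lambda_h$, $h\in I_\ell(S)$, on $\ell^2(S)$.

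The space $\Omega$ is the closure of the principal characters $\chi_s$ of $\J(S)$, and $\dO$ is the closure of the maximal characters. Every Boolean combination $E$ of constructible ideals determines a clopen set $\hat E\subseteq\Omega$ with $E=\{s\mid\chi_s\in\hat E\}$, and all clopen sets arise in this way. A maximal character has a neighbourhood base of sets $\hat X$ with $X\in\J(S)$, and each nonempty $\hat X$ contains a maximal character, see \cite[Lemma~2.2]{Sch}. Hence
\begin{equation}\label{eq:negligible}
\hat E\cap\dO=\emptyset\quad\Longleftrightarrow\quad E\text{ contains no nonempty constructible ideal.}
\end{equation}
We call such sets $E$, and their subsets, \textbf{negligible}. Subsets $X_1,\dots,X_m$ of $X$ form a \textbf{foundation set} for $X$ if $X\setminus\bigcup_iX_i$ is negligible. The ideal $I$ is generated by the projections $\un_{X\setminus\bigcup_iX_i}$ for the foundation sets in $\J(S)$.

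The arrows of $\G_P(S)$ and of $\G(S)$ are the germs $[h,\chi]$ with $h\in I_\ell(S)$, $\chi\in\Omega$ and $\chi(\dom h)=1$. Here $[h,\chi]=[h',\chi]$ if $h$ and $h'$ agree on a set $Z$ with $\chi\in\hat Z$, where $Z\in\J(S)$ for $\G_P(S)$ and $Z\in\bar\J(S)$ for $\G(S)$. Let $\G$ be either groupoid. We write $h\chi$ for the range of $[h,\chi]$ and $D(h)$ for the compact open bisection of all germs of $h$. Then $\chi_s\in D(h)$ if and only if $hs=s$.

In subscripts, $S$ stands for the orbit $\{\chi_s\mid s\in S\}$. The representation $\rho_S$ is a multiple of $\rho_{\chi_e}$, which sends $\un_{D(h)}$ to $\lambda_h$. It maps $C^*(\G)$ onto $C_r^*(S)$ and $C^*(\G\setminus\partial\G)$ onto $I$, see \cite[Propositions~2.4 and~2.18]{Sch}. For $Y=S,\Omega,\dO$ put
$$
J_Y=\{a\in C^*(\G)\mid\inf_U\|\rho_Y(a\un_U)\|=0\},\qquad K_Y=\bigcap_{x\in\dO}\ \bigcap_{H\in\X_Y(x)}\ker\rho_H,
$$
where $U$ runs over the clopen neighbourhoods of $\dO$. The projections $1-\un_U$ form an approximate unit of $C^*(\G\setminus\partial\G)$, so the infimum is the norm of $\rho_Y(a)$ modulo the image of this ideal. Therefore
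$$
C^*(\G)/J_S=C_r^*(S)/I,\qquad C^*(\G)/J_\Omega=C_r^*(\G)/C_r^*(\G\setminus\partial\G),\qquad C^*(\G)/J_\dO=C_r^*(\partial\G).
$$
Thus $\partial\G$ is a model exactly when $J_S=J_\dO$, and~\eqref{eq:hyp2} says that $J_\Omega=J_\dO$. By~\eqref{eq:columns} and Lemma~\ref{lem:limit}(i),(iv),
\begin{equation}\label{eq:K}
K_Y=\{a\in C^*(\G)\mid\inf_U\sup_{y\in U\cap Y}\varphi_y(a^*a)=0\}.
\end{equation}
Consequently
\begin{equation}\label{eq:inclusions}
J_\Omega\subseteq J_S,\qquad J_Y\subseteq K_Y,\qquad J_\dO=K_\dO=\ker\rho_\dO.
\end{equation}

\section{Weak Containment of Regular Representations}\label{sec:weak}

\subsection{The Frame Property}
Recall that a \emph{Parseval frame} of $\C^F$ is a finite family $(v_i)$ with $\sum_iv_iv_i^*=1$, that is, $\sum_iv_i(k)\overline{v_i(k')}=\delta_{k,k'}$ for $k,k'\in F$. Its restriction to a subset of $F$ is again a Parseval frame.

\begin{definition}
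A set $\X$ of subgroups of a group $\Gamma$ has the \textbf{frame property} if for every finite $F\subseteq\Gamma$ there are a Parseval frame $(v_i)$ of $\C^F$ and $H_i\in\X$ such that $v_i$ is constant on $F\cap kH_i$ for all $i$ and all $k\in\Gamma$.
\end{definition}

Replacing $F$ by $F^{-1}$ shows that right cosets may be used instead. We need two lemmas.

\begin{lemma}\label{lem:locfin}
If $\X$ is closed in $\{0,1\}^\Gamma$ and has the frame property, then so does the set $\X^{\mathrm{lf}}$ of its locally finite members.
\end{lemma}
\begin{proof}
Containing a given finitely generated subgroup is a clopen condition, so $\X^{\mathrm{lf}}$ is closed. Fix a finite $F\subseteq\Gamma$. Call $H\in\X$ \emph{bad} if $H\cap F^{-1}F\neq H'\cap F^{-1}F$ for all $H'\in\X^{\mathrm{lf}}$. The bad subgroups form a compact set, and each contains an infinite finitely generated subgroup. Hence there are infinite subgroups $L_1,\dots,L_m$ such that every bad subgroup contains one of them.

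Let $n\geq1$ and choose $D_j\subseteq L_j$ with $|D_j|=n$. Apply the frame property to $F\cup\bigcup_jFD_j$ to get $(v_i)$ and $(H_i)$. If $k\in F$ and $H_i\supseteq L_j$, then $\langle v_i,\un_{kD_j}\rangle=nv_i(k)$. Hence
$$
\sum_{i:\,H_i\supseteq L_j}|v_i(k)|^2\leq n^{-2}\|\un_{kD_j}\|^2=n^{-1}.
$$
So in the Parseval frame $(v_i|_F)$ the members with $H_i$ bad have total squared norm at most $m|F|/n$.

Every other member lies in one of the finitely many spaces $W_1,\dots,W_l$ of functions on $F$ that are constant on the cosets of a member of $\X^{\mathrm{lf}}$. Letting $n\to\infty$, we see that $1$ is a limit of sums $T_1+\dots+T_l$, where $T_j\geq0$ has range in $W_j$. These summands are bounded, so $1$ is itself such a sum. Diagonalizing the $T_j$ gives the required frame.
\end{proof}

The next lemma uses the boundary technique of Kalantar and Kennedy \cite{KK} and of Breuillard, Kalantar, Kennedy and Ozawa \cite{BKKO}. Other reductions of questions about ideals to boundary stabilizers can be found in \cite{AR} and \cite{BBLS}. We need the following properties of the Furstenberg boundary $Z$ of a discrete group $\Gamma$, see \cite{KK} and \cite[Sections~2 and~3]{BKKO}. There is a continuous equivariant map from $Z$ to every nonempty compact convex $\Gamma$-space, and the only such map to $\operatorname{Prob}(Z)$ is $z\mapsto\delta_z$. The algebra $C(Z)$ is $\Gamma$-injective. The stabilizers $\Gamma_z$ are amenable, and the fixed point set of each $g\in\Gamma$ is open.

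\begin{lemma}\label{lem:furstenberg}
Let $\pi\prec\lambda_\Gamma$ be a unitary representation of $\Gamma$, generating the C$^*$-algebra $B$. Assume that for every amenable subgroup $A\leq\Gamma$ there is a state on $B$ vanishing on $\pi(g)$ for all $g\in A\setminus\{e\}$. Then $\lambda_\Gamma\prec\pi$.
\end{lemma}
\begin{proof}
Let $M$ be the set of pairs $(z,\psi)$, where $z\in Z$ and $\psi$ is a state on $B$ with $\psi(\pi(g))=0$ for all $g\in\Gamma_z\setminus\{e\}$. It is nonempty by assumption and invariant under the diagonal action. It is compact because fixed point sets are open.

Choose a continuous equivariant map $z\mapsto\mu_z$ from $Z$ to $\operatorname{Prob}(M)$. The first marginal of $\mu_z$ must be $\delta_z$. Hence the barycentre $\psi_z$ of the second marginal satisfies $(z,\psi_z)\in M$. Since $\pi\prec\lambda_\Gamma$, the formula $\Phi(\lambda_g)(z)=\psi_z(\pi(g))$ defines an equivariant unital completely positive map $C_r^*(\Gamma)\to C(Z)$. By injectivity it extends to such a map on $C(Z)\rtimes_r\Gamma$. The extension is the identity on $C(Z)$, so it is a $C(Z)$-bimodule map. Thus
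$$
f(z)\Phi(\lambda_g)(z)=\Phi(f\lambda_g)(z)=\Phi(\lambda_g)(z)f(gz)\qquad(f\in C(Z)),
$$
and $\psi_z(\pi(g))=0$ also when $gz\neq z$. So $\psi_z\circ\pi$ is the canonical trace, whence $\lambda_\Gamma\prec\pi$.
\end{proof}

\begin{theorem}\label{thm:frame}
Let $\G$ be a locally compact \'etale groupoid with Hausdorff unit space, $Y\subseteq\Gu$ an invariant set, $x\in\Gu$ and $\Gamma=\G_x^x$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\rho_x\prec\rho_Y$;
\item $\X_Y(x)$ has the frame property;
\item $\lambda_\Gamma\prec\lambda_{\X_Y(x)^{\mathrm{lf}}}$;
\item $\lambda_\Gamma\prec\lambda_{\X_Y(x)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (iii)$\Rightarrow$(iv) is trivial, and (iv)$\Rightarrow$(i) follows from Lemma~\ref{lem:limit}(ii),(iii).

\smallskip
\underline{(i)$\Rightarrow$(ii):} By Arveson's theorem the homomorphism $\rho_Y(a)\mapsto\rho_x(a)$ extends to a completely positive contraction $\Psi\colon B(\ell^2(\G_Y))\to B(\ell^2(\G_x))$. Its multiplicative domain contains $\rho_Y(C^*(\G))$.

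Fix a finite $F\subseteq\Gamma$. For $g\in FF^{-1}$ choose a continuous compactly supported function $f_g$ on an open bisection, equal to $1$ on an open neighbourhood $V_g$ of $g$. For $y\in Y$ put $T(y)=\{g\in FF^{-1}\mid y\in V_g\}$. Choose an open neighbourhood $U$ of $x$ in $\Gu$ so small that every value $T$ taken on $U\cap Y$ is taken in every neighbourhood of $x$. Each such value has the form $H_T\cap FF^{-1}$ with $H_T\in\X_Y(x)$.

Let $Q_T$ be the projection onto the closed span of the $\delta_\gamma$, $\gamma\in\G_Y$, with $r(\gamma)\in U$ and $T(r(\gamma))=T$. For $g\in T$ we have $\rho_Y(f_g)Q_T=Q_T$, hence $\rho_x(f_g)\Psi(Q_T)=\Psi(Q_T)$. So every $\xi$ in the range of $\Psi(Q_T)$ satisfies $\xi(gk)=\xi(k)$ for $g\in T$ and $k\in\Gamma$. Let $P_T$ be the compression of $\Psi(Q_T)$ to $\C^F$. Its range then consists of functions constant on the sets $F\cap H_Tk$.

Take $f\in C_c(U)$ with $0\leq f\leq1$ and $f(x)=1$. Then $\rho_x(f)\leq\sum_T\Psi(Q_T)\leq1$, so $\sum_TP_T=1$. Diagonalizing the $P_T$ gives the frame.

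\smallskip
\underline{(ii)$\Rightarrow$(iii):} Put $\X=\X_Y(x)^{\mathrm{lf}}$. It has the frame property by Lemma~\ref{lem:locfin}, and $\lambda_\X\prec\lambda_\Gamma$ since its members are amenable. We verify the hypothesis of Lemma~\ref{lem:furstenberg} for $\pi=\lambda_\X$.

Let $F\subseteq\Gamma$ be finite and nonempty, and take $(v_i)$ and $H_i\in\X$ as in the frame property. For $C\in\Gamma/H_i$, let $v_i(C)$ be the value of $v_i$ on $F\cap C$, or $0$ if this set is empty. Define $w_i\in\ell^2(\Gamma/H_i)$ by $w_i(C)=|F\cap C|^{1/2}v_i(C)$. Since $\sum_i\|w_i\|^2=|F|$, the formula
$$
\psi_F(\pi(g))=|F|^{-1}\sum_i\langle\lambda_{\Gamma/H_i}(g)w_i,w_i\rangle
$$
defines a state. Fix $g\neq e$ and write $m_C=|F\cap C|$, $m'_C=|g^{-1}F\cap C|$ and $n_C=|F\cap g^{-1}F\cap C|$. Then
$$
|F|\,\psi_F(\pi(g))=\sum_{i,C}v_i(C)\overline{v_i(gC)}\sqrt{m_Cm'_C},
$$
while
$$
\sum_{i,C}v_i(C)\overline{v_i(gC)}\,n_C=\sum_{k\in F\cap g^{-1}F}\ \sum_iv_i(k)\overline{v_i(gk)}=0.
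$$
We subtract the second equation from the first and use
$$
0\leq\sqrt{m_Cm'_C}-n_C\leq\sqrt{m_C}\sqrt{m'_C-n_C}+\sqrt{m_C-n_C}\sqrt{m'_C}.
$$
As $\sum_i|v_i(k)|^2=1$ for $k\in F$, the sums $\sum|v_i(C)|^2m_C$ and $\sum|v_i(gC)|^2m'_C$ both equal $|F|$. Likewise, the sums $\sum|v_i(C)|^2(m_C-n_C)$ and $\sum|v_i(gC)|^2(m'_C-n_C)$ both equal $|F\setminus gF|$. The Cauchy--Schwarz inequality now gives
$$
|\psi_F(\pi(g))|\leq2\big(|F\setminus gF|/|F|\big)^{1/2}.
$$
If $F$ runs through a F\o lner net of an amenable subgroup $A$, any cluster point of the states $\psi_F$ vanishes on $\pi(g)$ for all $g\in A\setminus\{e\}$.
\end{proof}

\begin{remark}\label{rem:hume}
Suppose that $\G$ is covered by countably many open bisections and that $Y$ is the set of Hausdorff units. Then the kernel of $\rho_Y$ on $C_r^*(\G)$ is the singular ideal, see \cite[Section~7]{KM}. So the singular ideal vanishes if and only if every $\X_Y(x)$ has the frame property, and \cite[Theorem~A]{H1} holds without its amenability assumption. A reduction to locally finite subgroups, for a universal version of $\lambda_\X$, also appears in \cite[Theorem~E]{H2}.

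One cannot reduce further to finite subgroups. Let $\VV=(\mathbb Z/2)^2$ and $\Gamma=\bigoplus_{\mathbb N}\VV$, and let $\X$ consist of the subgroups $\bigoplus_nH_n$ with $|H_n|=2$ for all $n$. Then $\X$ is closed and has no finite member. Every character of $\Gamma$ is trivial on some member of $\X$, so $\lambda_\Gamma\prec\lambda_\X$. This example appears to be incompatible with the criterion in terms of finite subgroups stated in \cite[Corollary~B]{H2}. We use no result of that preprint.
\end{remark}

\subsection{Exact Algebras}
In this subsection $\Gu$ is compact and totally disconnected, and $Y\subseteq\Gu$ is invariant.

Nishikawa \cite[Main Theorem]{Nis} proved that the C$^*$-algebra generated by a set of partial bijections of a set is exact if and only if the coarse structure they generate has property~A. We apply this to the maps $\gamma\mapsto V\gamma$ of $\G_Y$, for compact open bisections $V$. If $\rho_Y(C^*(\G))$ is exact, it gives the following. For all compact open bisections $V_1,\dots,V_n$ and $\delta>0$ there are compact open bisections $W_1,\dots,W_m$ and unit vectors $\xi_\gamma\in\ell^2(\G_Y)$, supported in $\bigcup_jW_j\gamma$, such that $\|\xi_{V_i\gamma}-\xi_\gamma\|<\delta$ whenever $V_i\gamma$ is defined.

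The next proof is the usual argument that property~A makes ghosts compact, cf.~\cite[Chapter~11]{Roe}.

\begin{lemma}\label{lem:ghost}
Assume that $\rho_Y(C^*(\G))$ is exact. Let $C\subseteq\Gu$ be closed and let $a\in C^*(\G)$ satisfy $\varphi_H(a^*a)=0$ for all $x\in C$ and $H\in\X_Y(x)$. Then $\inf_U\|\rho_Y(a\un_U)\|=0$, where $U$ runs over the clopen neighbourhoods of $C$.
\end{lemma}
\begin{proof}
Given $\varepsilon>0$, choose $f=\sum_{i=1}^nc_i\un_{V_i}$ with $\|a-f\|<\varepsilon$. Take vectors $\xi_\gamma$ as above, with $\delta\sum_i|c_i|<\varepsilon$. Schur multiplication $M$ by the kernel $\langle\xi_\gamma,\xi_{\gamma'}\rangle$ is a contraction, and it moves $\rho_Y(f\un_U)$ by at most $\varepsilon$ for every $U$. The kernel has at most $m^2$ nonzero entries in each row and column. By~\eqref{eq:columns}, the matrix entries of $\rho_Y(a\un_U)$ are bounded by $\eta_U=\sup_{y\in U\cap Y}\varphi_y(a^*a)^{1/2}$. Therefore
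$$
\|\rho_Y(a\un_U)\|\leq3\varepsilon+\|M(\rho_Y(a\un_U))\|\leq3\varepsilon+m^2\eta_U.
$$
Finally, $\inf_U\eta_U=0$ by Lemma~\ref{lem:limit}(iv).
\end{proof}

We combine this with lifting from an isotropy group, in the spirit of \cite{CN} and \cite{H1}.

\begin{proposition}\label{prop:local}
Assume that $\rho_Y(C^*(\G))$ is exact. Let $x\in\Gu$ and $L\leq\Gamma=\G_x^x$. Then $\rho_L\prec\rho_Y$ if and only if $\lambda_{\Gamma/L}\prec\lambda_{\X_Y(x)}$.
\end{proposition}
\begin{proof}
The ``if'' part is Lemma~\ref{lem:limit}(ii),(iii). For the converse, let $B\subseteq C^*(\G)$ be the closed span of the $\un_V$ for compact open bisections $V$ meeting $\Gamma$. This is a C$^*$-subalgebra. For every $H\leq\Gamma$ the subspace $\ell^2(\Gamma/H)$ is invariant under $\rho_H(B)$, and $\un_V$ acts on it as $\lambda_{\Gamma/H}(g)$, where $V\cap\Gamma=\{g\}$. So $B$ and $C^*(\Gamma)$ have the same image on $\bigoplus_{H\leq\Gamma}\ell^2(\Gamma/H)$.

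Let $b\in C^*(\Gamma)$ lie in the kernel of $\lambda_{\X_Y(x)}$, and choose $a\in B$ with the same image as $b$. Then $\varphi_H(a^*a)=0$ for $H\in\X_Y(x)$. If $\rho_L\prec\rho_Y$, then
$$
\|\lambda_{\Gamma/L}(b)\|\leq\|\rho_L(a\un_U)\|\leq\|\rho_Y(a\un_U)\|
$$
for every clopen $U\ni x$. Lemma~\ref{lem:ghost} with $C=\{x\}$ gives $\lambda_{\Gamma/L}(b)=0$.
\end{proof}

\section{Groupoid Models for the Boundary Quotient}\label{sec:models}

From now on $S$ is a left cancellative monoid and $\G$ is $\G_P(S)$ or $\G(S)$. The word ``strongly'' in parentheses is to be read when $\G=\G_P(S)$.

\subsection{Frame Regularity}
Let $h_1,\dots,h_n\in I_\ell(S)$ and $E\subseteq\bigcap_k\dom h_k$. We say that $E$ \textbf{frames} $h_1,\dots,h_n$ if there are a Parseval frame $(v_i)$ of $\C^n$ and elements $s_i\in E$ such that
$$
h_js_i=h_ks_i\quad\Longrightarrow\quad v_i(j)=v_i(k).
$$
For instance, this holds if $h_1s,\dots,h_ns$ are distinct for a single $s\in E$.

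\begin{definition}\label{def:frameregular}
We call $S$ \textbf{frame regular on the boundary} if the following holds. Let $h_1,\dots,h_n\in I_\ell(S)$ and $X,X_1,\dots,X_m\in\J(S)$, with $X_i\subseteq X\subseteq\dom h_k$ for all $i$ and $k$. If $X\setminus\bigcup_iX_i$ does not frame $h_1,\dots,h_n$, then there are $Z_1,\dots,Z_l\in\bar\J(S)$, $l\geq0$, such that
\begin{enumerate}[(a)]
\item for each $p$ there are $j\neq k$ such that $h_j$ and $h_k$ agree on $Z_p$;
\item $\{X_1,\dots,X_m,Z_1,\dots,Z_l\}$ is a foundation set for $X$.
\end{enumerate}
We call $S$ \textbf{frame regular} if the sets in (b) can always be chosen to cover $X$. In both cases we add the word \textbf{strongly} if the $Z_p$ can be chosen in $\J(S)$.
\end{definition}

\begin{lemma}\label{lem:translate}
The monoid $S$ is (strongly) frame regular on the boundary if and only if $\X_S(x)$ has the frame property for all $x\in\dO$. It is (strongly) frame regular if and only if this holds for all $x\in\Omega$.
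\end{lemma}
\begin{proof}
We prove the first statement; for the second, replace $\dO$ by $\Omega$. Put $E=X\setminus\bigcup_iX_i$. By~\eqref{eq:negligible}, for sets $Z_p\subseteq X$ condition (b) says that the $\hat Z_p$ cover $\hat E\cap\dO$.

Suppose that $x\in\hat E$, and let $g_k=[h_k,x]$. Each $s\in E$ partitions $\{1,\dots,n\}$ according to the values $h_ks$, and each $H\in\X_S(x)$ partitions it according to the cosets $g_kH$. If $\omega\to x$, then $g_jH_\omega=g_kH_\omega$ exactly when $\{\chi_s\mid h_js=h_ks\}\in\omega$. There are only finitely many partitions. Hence every partition of the second kind is of the first kind, and the converse holds when $\hat E$ is a small enough neighbourhood of $x$.

Assume that $S$ is (strongly) frame regular on the boundary. Let $x\in\dO$, let $g_k=[h_k,x]$ be distinct elements of $\G_x^x$, and take $E$ small enough in the above sense. If $E$ did not frame the $h_k$, then $x$ would lie in some $\hat Z_p$, and two of the $g_k$ would coincide. So $E$ frames the $h_k$, which is the frame property for $F=\{g_1,\dots,g_n\}$.

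Conversely, assume the frame property at all boundary points. Suppose that $E$ does not frame $h_1,\dots,h_n$, and let $x\in\hat E\cap\dO$. We claim that two of the germs $g_k=[h_k,x]$ coincide. If not, group them by their ranges. Each class has the form $gF$ with $F\subseteq\G_x^x$ finite. The frames for these sets $F$, extended by zero, together show that $E$ frames the $h_k$, a contradiction. Thus $x\in\hat Z$ for a set $Z\subseteq X$ of the required kind on which two of the $h_k$ agree. By compactness, finitely many such sets $\hat Z$ cover $\hat E\cap\dO$.
\end{proof}

Together with Theorem~\ref{thm:frame} this already completes the criterion of \cite{NS}, where (strong) C$^*$-regularity was shown to be sufficient.

\begin{corollary}
The map $\rho_{\chi_e}\colon C_r^*(\G)\to C_r^*(S)$ is an isomorphism if and only if $S$ is (strongly) frame regular.
\end{corollary}

\subsection{The Isomorphism Theorem}
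Call $a\in C_r^*(S)$ a \textbf{boundary ghost} if the set $\{s\in S\mid\|a\delta_s\|>\varepsilon\}$ is negligible for every $\varepsilon>0$. By~\eqref{eq:K}, the ideal $K_S$ is the preimage in $C^*(\G)$ of the set of boundary ghosts.

\begin{theorem}\label{thm:main}
Let $S$ be a left cancellative monoid and let $\G$ be $\G_P(S)$ or $\G(S)$. Then $\partial\G$ models the boundary quotient $C_r^*(S)/I$ if and only if
\begin{enumerate}[(I)]
\item $S$ is (strongly) frame regular on the boundary;
\item for all $x\in\dO$ and $H\in\X_S(x)$, the functional $f\mapsto\sum_{h\in H}f(h)$ on $C_c(\partial\G)$ is bounded for the reduced norm;
\item every boundary ghost belongs to $I$.
\end{enumerate}
Condition \textup{(I)} alone is equivalent to the existence of a $*$-homomorphism $C_r^*(S)/I\to C_r^*(\partial\G)$ matching the generators. If~\eqref{eq:hyp2} holds, then $\partial\G$ is a model if and only if \textup{(I)} holds.
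\end{theorem}
\begin{proof}
The homomorphism exists exactly when $J_S\subseteq J_\dO$. In that case $\ker\rho_S\subseteq\ker\rho_x$ for all $x\in\dO$, and (I) follows from Theorem~\ref{thm:frame} and Lemma~\ref{lem:translate}.

Conversely, assume (I). By the same results and Lemma~\ref{lem:limit}(iii), we have $\rho_x\prec\bigoplus_{H\in\X_S(x)}\rho_H$ for all $x\in\dO$. Together with~\eqref{eq:inclusions} this gives
$$
J_\Omega\subseteq J_S\subseteq K_S\subseteq J_\dO.
$$
So the homomorphism exists, and it is injective exactly when the last two inclusions are equalities. The equality $J_S=K_S$ is (III). The inclusion $J_\dO\subseteq K_S$ says that the states $\varphi_H$ in (II) vanish on $J_\dO$, which is (II). Under~\eqref{eq:hyp2} all four ideals coincide.
\end{proof}

\begin{remark}\label{rem:automatic}
Any set of subgroups containing the trivial subgroup has the frame property. So~\eqref{eq:hyp1} implies (I), and Theorem~\ref{thm:main} contains \cite[Theorems~2.12 and~2.23]{Sch}. By Lemma~\ref{lem:limit}(ii),(iii), the boundedness in (II) is automatic if $H\in\X_\dO(x)$ or if $H$ is amenable.
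\end{remark}

\subsection{The Exact Case}
For exact algebras the isotropy groups decide everything, including the size of the exotic norm.

\begin{theorem}\label{thm:exact}
Let $S$ be a left cancellative monoid and let $\G$ be $\G_P(S)$ or $\G(S)$.
\begin{enumerate}[(i)]
\item If $C_r^*(S)$ is exact, then \textup{(III)} holds, and $\partial\G$ is a model if and only if $\lambda_{\X_S(x)}\sim\lambda_{\X_\dO(x)}$ for all $x\in\dO$.
\item If $C_r^*(\G)$ is exact, then~\eqref{eq:hyp2} holds if and only if $\lambda_{\X_\Omega(x)}\sim\lambda_{\X_\dO(x)}$ for all $x\in\dO$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $Y=S$ in (i) and $Y=\Omega$ in (ii). Lemma~\ref{lem:ghost} with $C=\dO$ gives $J_Y=K_Y$. If the weak equivalences hold, then $K_Y=K_\dO$ by Lemma~\ref{lem:limit}(iii), so $J_Y=J_\dO$.

Conversely, assume that $J_Y=J_\dO$. Then $\rho_\dO(C^*(\G))$ is a quotient of $\rho_Y(C^*(\G))$, so it is exact by Kirchberg's theorem. Let $x\in\dO$. For $H\in\X_Y(x)$ the representation $\rho_H$ vanishes on $J_Y=\ker\rho_\dO$, so $\rho_H\prec\rho_\dO$. For $L\in\X_\dO(x)$ we have $\rho_L\prec\rho_\dO\prec\rho_Y$. Two applications of Proposition~\ref{prop:local} give $\lambda_{\X_Y(x)}\sim\lambda_{\X_\dO(x)}$.
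\end{proof}

\begin{corollary}
Assume that $C_r^*(S)$ is exact and that all $H\in\X_S(x)$, $x\in\dO$, are amenable. Then $\partial\G$ is a model if and only if \textup{(I)} holds. In particular, $\partial\G$ is a model whenever $C_r^*(S)$ is exact and either $\G$ is Hausdorff or $\emptyset\notin\J(S)$.
\end{corollary}
\begin{proof}
The first statement follows from Theorems~\ref{thm:main} and~\ref{thm:exact} and Remark~\ref{rem:automatic}. In the two special cases the limit subgroups at boundary points are trivial. This is clear if $\G$ is Hausdorff. If $\emptyset\notin\J(S)$, the only boundary character is identically $1$, and an element of $I_\ell(S)$ fixing $s$ is the identity on $sS$.
\end{proof}

\section{A non-Regular Monoid with an Exotic Norm and a Groupoid Model}\label{sec:example}

This section is devoted to the following result.

\begin{theorem}\label{thm:example}
There are countable left cancellative monoids $R_1$ and $R_2$ which are not C$^*$-regular on the boundary, but for which both boundary groupoids model the boundary quotient. Hypothesis~\eqref{eq:hyp2} fails for $\G_P(R_1)$, $\G(R_1)$ and $\G(R_2)$, and it holds for $\G_P(R_2)$.
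\end{theorem}

Thus $R_1$ violates both hypotheses of Schwartz's theorem. For $R_2$, the map from the exotic completion onto the boundary quotient is an isomorphism for Paterson's groupoid but not for Spielberg's, and the two exotic norms differ. Whether this can happen was left open after \cite[Proposition~2.24]{Sch}.

\subsection{A Family of Monoids}
Let $B$ be the monoid with generators $x_k,y_k$ $(k\geq1)$, called letters, and relations
$$
x_kw=y_kw\quad\text{for all words $w$ of length }|w|\geq k.
$$
Relations which apply only when further letters follow are also used in \cite[Section~3]{Sch}. Write $\bar w$ for the word obtained from $w$ by changing each $y_k$ to $x_k$, and $W$ for the set of words in the $x_k$. Words $w$ and $w'$ are equal in $B$ exactly when $\bar w$ and $\bar w'$ are the same word and $w,w'$ agree at each position whose index $k$ exceeds the number of letters after it. Hence $B$ is left cancellative.

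Let $\Lambda$ be a group with endomorphisms $\phi_k$, $k\geq1$. For a word $w$ with indices $k_1,\dots,k_n$ put $\phi_w=\phi_{k_n}\circ\dots\circ\phi_{k_1}$. Let $S=B\times\Lambda$ with the product
\begin{equation}\label{eq:product}
(u,g)(v,h)=(uv,\phi_v(g)h).
\end{equation}
This is a left cancellative monoid containing $B$ and $\Lambda$. The stabilizer of $(w,h)$ in $\Lambda$ is $\ker\phi_w$. Let $S_k$ be the set of elements of length at least $k$, and $p_k$ the identity map of $S_k$. For distinct letters $z,z'$ we have $z^{-1}z'=p_k$ if $\{z,z'\}=\{x_k,y_k\}$, and $z^{-1}z'=0$ otherwise. Moreover,
\begin{equation}\label{eq:relations}
gz=z\phi_z(g),\qquad p_{k+1}z=zp_k,\qquad gp_k=p_kg\qquad(g\in\Lambda,\ k\geq0).
\end{equation}
So the nonzero elements of $I_\ell(S)$ are the $ugp_kv^{-1}$ with $u,v\in B$, and the nonempty constructible ideals are the $vS_k$. In particular $\Lambda$ fixes every character. For fixed $v$ and $k$ and all sufficiently long $w$,
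\begin{equation}\label{eq:prefix}
w\in vS_k\quad\Longleftrightarrow\quad\bar v\text{ is a prefix of }\bar w.
\end{equation}

The sets $S\setminus S_k$ are negligible, so $\dO\subseteq\bigcap_k\hat S_k$. By~\eqref{eq:prefix}, every character in this intersection has the form $\partial_\xi$, where $\xi$ is a finite or infinite word in the $x_k$, and $\partial_\xi(vS_k)=1$ exactly when $\bar v$ is a prefix of $\xi$. For infinite $\xi$ this formula defines a maximal character. For finite $\xi$ it defines the limit of $\partial_{\xi x_kx_k\cdots}$ as $k\to\infty$. Hence $\dO=\bigcap_k\hat S_k$ is the set of all $\partial_\xi$.

For $\chi\in\Omega$ put $\Lambda_\chi=\{g\in\Lambda\mid[g,\chi]=\chi\}$. Then
\begin{equation}\label{eq:stab}
\Lambda_{\chi_w}=\ker\phi_w,\qquad\Lambda_{w\chi}=\phi_w^{-1}(\Lambda_\chi)\qquad(w\in B).
\end{equation}

\begin{lemma}\label{lem:exactexample}
If $\Lambda$ is exact and there are only finitely many subgroups $\ker\phi_w$, then $C_r^*(\G)$ and $C_r^*(S)$ are exact.
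\end{lemma}
\begin{proof}
Identify $h\in I_\ell(S)$ with $\un_{D(h)}\in C_r^*(\G)$. The group $\Lambda$ permutes the standard basis of $\ell^2(\G)$, with stabilizers $\Lambda_\chi$. Each $\Lambda_\chi$ is a directed union of intersections of groups $\ker\phi_w$, so it is one of the finitely many such intersections. Thus $\Lambda/\Lambda_\chi$ embeds in a finite power of $\Lambda$ and is exact. The C$^*$-algebra generated by $\Lambda$ embeds in a finite sum of algebras $C_r^*(\Lambda/\Lambda_\chi)$, so it is exact.

The projections $p_k$ commute with $\Lambda$ and with each other. Hence the C$^*$-algebra $A$ generated by $\Lambda$ and the $p_k$ is exact too. By~\eqref{eq:relations} and the formula for $z^{-1}z'$, the closed span of the spaces $zA$, for letters $z$, is a C$^*$-correspondence over $A$. The algebra $C_r^*(\G)$ is a quotient of its Toeplitz algebra. The Toeplitz algebra of a correspondence over an exact algebra is exact \cite[Theorem~7.1]{Kat}, and exactness passes to quotients.
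\end{proof}

\begin{lemma}\label{lem:shadow}
Let $Y\subseteq\Omega$ be invariant and let $\theta\colon Y\to\dO$ be a map. Assume that for each $v\in W$ there is an $n$ such that every $\chi\in Y\cap\hat S_n$ satisfies $\chi(vS)=\theta(\chi)(vS)$ and, if this value is $1$, also $\Lambda_{v^{-1}\chi}=\Lambda_{v^{-1}\theta(\chi)}$. Then $\X_Y(x)\subseteq\X_\dO(x)$ for all $x\in\dO$.
\end{lemma}
\begin{proof}
Let $\omega$ be an ultrafilter on $Y$ converging to $x$. It contains each $Y\cap\hat S_n$. Boundary characters are determined by their values on the ideals $vS$, $v\in W$, so $\theta_*\omega\to x$. The maps $ugp_kv^{-1}$ and $\bar ug\bar v^{-1}$ agree on $S_n$ for large $n$. Hence every arrow with source $x$ lies in some $D(ugv^{-1})$ with $u,v\in W$. This bisection contains a unit $\chi$ exactly when $u=v$, $\chi(vS)=1$ and $g\in\Lambda_{v^{-1}\chi}$. Therefore $H_\omega=H_{\theta_*\omega}$.
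\end{proof}

\subsection{The Monoids $R_1$ and $R_2$}
Let $\FF$ be the free group on $a,b$. Let $q_a$ and $q_b$ be the retractions onto $\langle a\rangle$ and $\langle b\rangle$ which kill the other generator, and let $q_0$ be the trivial endomorphism. Then $Q=\{\id,q_a,q_b,q_0\}$ is a monoid of idempotents. Let $\sigma$ be the character of $\FF$ with $\sigma(a)=\sigma(b)=-1$. We have
\begin{equation}\label{eq:sigma}
\sigma\not\prec\bigoplus_{q\in Q}\lambda_{\FF/\ker q}.
\end{equation}
Otherwise $\sigma$, being irreducible, would be weakly contained in one summand. But $\FF$ is not amenable, and $\sigma$ is nontrivial on $\ker q$ for $q\neq\id$.

Take $\Lambda=\FF^3\times\VV$, where $\VV=(\mathbb Z/2)^2$. Define endomorphisms of $\FF^3$ by
$$
\alpha_q(g_0,g_1,g_2)=(q(g_0),e,e),\quad\beta(g_0,g_1,g_2)=(e,g_0,e),\quad\gamma_q(g_0,g_1,g_2)=(e,e,q(g_1)).
$$
Consider the maps $\psi\times\pi$, where $\psi$ is one of $\alpha_q$ $(q\in Q)$, $\beta$, $\gamma_{q_a}$, $\gamma_{q_b}$, and $\pi$ is a noninjective endomorphism of $\VV$. Let $R_1$ be the monoid obtained from a sequence $(\phi_k)$ listing each of these maps infinitely often. Let $R_2$ be obtained by adding to this sequence a single occurrence of $\gamma_{\id}\times0$.

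\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $S$ be $R_1$ or $R_2$. If $|w|\geq2$, then $\phi_w$ kills the second and third copies of $\FF$, and it maps the first copy into one of the three copies by some $q\in Q$. So
\begin{equation}\label{eq:kernels}
\ker\phi_w=\ker q\times\FF\times\FF\times L,\qquad q\in Q,\quad0\neq L\leq\VV.
\end{equation}
By Lemma~\ref{lem:exactexample} and Theorem~\ref{thm:exact}, condition (III) holds. Every group $N$ of the form~\eqref{eq:kernels} is the kernel of an idempotent $\phi_k=\alpha_q\times\pi$, for infinitely many $k$. Fix such a $k$ and put $\eta_N=\partial_{x_kx_k\cdots}$. The group $N$ fixes $x_kS$ pointwise and $\chi_{x_k^n}\to\eta_N$, so $\Lambda_{\eta_N}=N$.

\smallskip
\underline{Step 1:} \emph{Condition \textup{(II)} holds.}
For $|w|\geq2$ write $w=w'w''$ with $|w''|=2$, and put $\theta(\chi_w)=w'\eta_N$ with $N=\ker\phi_{w''}$. Define $\theta$ arbitrarily on shorter words. By~\eqref{eq:prefix} and~\eqref{eq:stab}, Lemma~\ref{lem:shadow} applies. So $\X_S(x)\subseteq\X_\dO(x)$ for $x\in\dO$, and (II) follows from Remark~\ref{rem:automatic}.

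\smallskip
\underline{Step 2:} \emph{Condition \textup{(I)} holds, but $S$ is not C$^*$-regular on the boundary.}
By Theorem~\ref{thm:frame} and Lemma~\ref{lem:translate}, we must show that $\rho_x\prec\rho_S$ for one point $x$ in each boundary orbit. If $\xi$ is infinite, the characters of its prefixes converge to $\partial_\xi$. The resulting limit subgroup is trivial, because a map fixing a prefix $v$ is the identity on $vS$.

The remaining boundary points form the orbit of $x=\partial_e$, whose isotropy group is $\Lambda/\Lambda_x$. The group $e\times\FF\times\FF\times0$ fixes $S_2$ pointwise. Also $\chi_{x_k^k}\to x$ as $k\to\infty$, and each group~\eqref{eq:kernels} is the stabilizer of $x_k^k$ for infinitely many $k$. Hence $\Lambda_x=e\times\FF\times\FF\times0$ and $\G_x^x=\FF\times\VV$, and $\X_S(x)$ contains $e\times L$ for every nonzero $L\leq\VV$. The functions $\frac12\delta_g\otimes\kappa$, with $g\in\FF$ and $\kappa$ a character of $\VV$, form an orthonormal basis of $\ell^2(\G_x^x)$. Each is constant on the cosets of $e\times\ker\kappa$, and $\ker\kappa\neq0$. Restricting them to finite sets gives the frame property. So (I) holds, and $\partial\G$ is a model by Theorem~\ref{thm:main}.

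On the other hand, each element of $S_1$ is fixed by a nonzero element of $\VV$. If $S$ were C$^*$-regular on the boundary, then by \cite[Definition~2.21]{Sch} there would be a foundation set for $S_1$ in $\bar\J(S)$, each member of which is fixed pointwise by a nonzero element of $\VV$. One member $Z$ would satisfy $x\in\hat Z$. This contradicts $\Lambda_x\cap\VV=0$ in $\G(S)$.

\smallskip
\underline{Step 3:} \emph{Hypothesis~\eqref{eq:hyp2} fails unless $\G=\G_P(R_2)$.}
Let $\epsilon_k$ be the character which equals $1$ exactly on $S_0,\dots,S_k$. Then $\epsilon_1=\lim_k\chi_{x_k}\in\Omega$. In Paterson's groupoid $\Lambda_{\epsilon_1}=\bigcap_k\ker\phi_k$. In Spielberg's groupoid $\Lambda_{\epsilon_1}$ consists of the elements lying in all but finitely many $\ker\phi_k$. As $\ker q_a\cap\ker q_b=[\FF,\FF]$, in the three cases at hand we get
$$
\Lambda_{\epsilon_1}=e\times[\FF,\FF]\times\FF\times0.
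$$
Pick letters $t,u$ with $\phi_t=\alpha_{\id}\times0$ and $\phi_u=\beta\times0$, and put $\zeta_n=t^nu\epsilon_1$. Identify $\FF$ with the first factor of $\Lambda$. By~\eqref{eq:stab} we have $\Lambda_{\zeta_n}\cap\FF=[\FF,\FF]$. So the representation of $\FF$ on $\ell^2(\G_{\zeta_n}^{\zeta_n})$ contains $\lambda_{\FF/[\FF,\FF]}$, which weakly contains $\sigma$. Every neighbourhood of $\dO$ contains $\zeta_n$ for large $n$. Hence the exotic norm of each $c\in\C\FF$ is at least $|\sigma(c)|$.

Since $\partial\G$ is a model, the norm of $c$ in $C_r^*(\partial\G)$ is at most its norm on $\ell^2(S)$. The latter is $\max_{q\in Q}\|\lambda_{\FF/\ker q}(c)\|$. By~\eqref{eq:sigma}, the exotic and reduced norms differ.

\smallskip
\underline{Step 4:} \emph{Hypothesis~\eqref{eq:hyp2} holds for $\G_P(R_2)$.}
Let $\chi\in\Omega\setminus\dO$, and choose $w$ of maximal length with $\chi(wS)=1$. Then $w^{-1}\chi$ vanishes on $zS$ for every letter $z$, so $\chi=w\epsilon_k$ for some $k$. We have $\Lambda_{\epsilon_k}=\bigcap_{|v|=k}\ker\phi_v$. This group is trivial for $k=0$, equals $e\times e\times\FF\times0$ for $k=1$, and equals $\Lambda_{\partial_e}$ for $k\geq2$.

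If $k\geq2$, put $\theta(\chi)=w\partial_e$. If $k\leq1$ and $w=w'w''$ with $|w''|=2$, then $N=\phi_{w''}^{-1}(\Lambda_{\epsilon_k})$ has the form~\eqref{eq:kernels}, and we put $\theta(\chi)=w'\eta_N$. Let $\theta$ be the identity on $\dO$, and define it arbitrarily on the remaining characters, which lie outside $\hat S_3$. By~\eqref{eq:prefix} and~\eqref{eq:stab}, Lemma~\ref{lem:shadow} applies with $Y=\Omega$. So $\X_\Omega(x)=\X_\dO(x)$ for $x\in\dO$, and Theorem~\ref{thm:exact}(ii) completes the proof.
\end{proof}

\section{Relations Between the Conditions}\label{sec:relations}

We finish by showing that no condition in Theorem~\ref{thm:main} is redundant. The last example adapts the ghost projection of Higson, Lafforgue and Skandalis \cite{HLS}. The corresponding isomorphism is known for submonoids of exact groups, cf.~\cite[Theorem~3.10]{KKLL}.

\begin{proposition}
For either groupoid, each of the conditions \textup{(I)}, \textup{(II)}, \textup{(III)} can fail while the other two hold. For \textup{(II)} there is a finitely generated right LCM example, and for \textup{(III)} there is an example which embeds in a group. These two examples satisfy~\eqref{eq:hyp1}.
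\end{proposition}
\begin{proof}
\underline{Failure of (I):}
In the construction of Section~\ref{sec:example}, take $\Lambda=\VV$ and let $\phi_k$ alternate between the two coordinate projections. Lemma~\ref{lem:exactexample} and Theorem~\ref{thm:exact} give (III). By the proof of Lemma~\ref{lem:shadow}, the limit subgroups at boundary points consist of germs of maps $vgv^{-1}$. They therefore have exponent at most $2$ and are abelian, which gives (II).

The isotropy group at $\partial_e$ is $\VV$, and every member of $\X_S(\partial_e)$ contains one of the two coordinate subgroups. The character of $\VV$ which is nontrivial on both is orthogonal to every function that is constant on the cosets of such a member. So the frame property fails.

\medskip
\underline{Failure of (II):}
Define $S$ by~\eqref{eq:product}, now with $B$ the free monoid on two letters $t,u$, and with
$$
\Lambda=\FF\times\{\pm1\},\qquad\phi_t(g,c)=(g,1),\qquad\phi_u(g,c)=(e,\sigma(g)).
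$$
The principal right ideals are the $wS$, $w\in B$. So $S$ is right LCM and $\dO=\{t,u\}^{\mathbb N}$. The prefixes of an infinite word give the trivial limit subgroup, so~\eqref{eq:hyp1} and (I) hold. The proof of Lemma~\ref{lem:exactexample}, without the $p_k$, shows that $C_r^*(S)$ is exact, so (III) holds.

The group $\FF$ acts freely on the arrows with range $ttt\cdots$. It fixes all other arrows of $\partial\G$, since it fixes $t^nutS$ and $t^nuuS$ pointwise. So on $\C\FF$ the reduced norm of $\partial\G$ is the norm of $\lambda_\FF\oplus1$. Now $\chi_{t^nu}\to ttt\cdots$, and the stabilizer of $t^nu$ in $\FF$ is $\ker\sigma$. This yields a limit subgroup $H$ such that $\varphi_H$ restricts to $(1+\sigma)/2$ on $\FF$. By~\eqref{eq:sigma}, $\varphi_H$ is unbounded for the reduced norm.

\medskip
\underline{Failure of (III):}
By a theorem of Osajda \cite{Osa}, there is a group $\Lambda$ with a finite symmetric generating set $\Sigma$ whose Cayley graph contains an isometrically embedded expander. We take the edges to be $\{g,\tau g\}$, $\tau\in\Sigma$, and regard subsets of $\Lambda$ as induced subgraphs. Thus there are $c>0$ and finite connected sets $E_n$ with $|E_n|\to\infty$ whose Laplacians have spectrum in $\{0\}\cup[c,\infty)$. After right translations we may assume that $d(E_n,E_m)\geq n+m$ for $n\neq m$. Put $E=\bigcup_nE_n$. The group $\Lambda$ is not amenable, so after decreasing $c$ the Laplacian of $\Lambda$ is at least $c$.

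Let $\mathcal D\subseteq\{0,1\}^\Lambda$ be the set of cluster points of $Eg^{-1}$ as $g\to\infty$ in $E$. Each $D\in\mathcal D$ contains $e$ and has Laplacian at least $c$. Indeed, a finitely supported function $\xi$ on $D$ can be translated, together with the neighbours of its support, into $E_n$ for arbitrarily large $n$. Its energy is therefore at least $c(\|\xi\|^2-|\sum_g\xi(g)|^2/|E_n|)$ for these $n$. Choose $D_1,D_2,\ldots\in\mathcal D$ such that every tail of this sequence is dense in $\mathcal D$.

Let $G$ be the free product of $\Lambda$ and the free group on letters $u,v_1,v_2,\dots$. Let $P_0\subseteq G$ be the monoid of elements $g_0z_1g_1\cdots z_ng_n$, with $n\geq0$, $g_j\in\Lambda$ and letters $z_j$. Let $M$ consist of those with $n\geq1$ for which one of the following holds:
$$
z_1=v_i\text{ and }g_0\in D_i;\qquad z_1=u\text{ and }g_0\in E;\qquad z_1=u\text{ and }n\geq2.
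$$
Then $MP_0\subseteq M$, so $P=\{e\}\cup M$ is a submonoid of $G$. An element of $I_\ell(P)$ with a fixed point is idempotent. Hence all limit subgroups are trivial, and~\eqref{eq:hyp1}, (I) and (II) hold.

For $\tau\in\Sigma$ the element $h_\tau=v_1^{-1}(v_1\tau)$ of $I_\ell(P)$ is the map $s\mapsto\tau s$ on $P\cap\tau^{-1}P$. These maps make $P$ into a graph. It is a disjoint union of the point $e$ and of copies of $E$, of $\Lambda$ and of the $D_i$. Its Laplacian $\sum_\tau(\lambda_{h_\tau}^*\lambda_{h_\tau}-\lambda_{h_\tau})$ has spectrum in $\{0\}\cup[c,\infty)$. So the projection $p$ onto its kernel lies in $C_r^*(P)$. We have $\|p\delta_s\|=|C|^{-1/2}$ if $s$ lies in a finite component $C$, and $p\delta_s=0$ otherwise.

The set of $s$ whose component has at most $m$ vertices is a Boolean combination of the domains of the products of at most $m$ of the $h_\tau$. It contains no nonempty right ideal, since $sv_1$ always lies in an infinite component. So this set is negligible, and $p$ is a boundary ghost.

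We claim that a negligible set contains only finitely many of the elements $gu$, $g\in E$. Granting this, every negligible set $N$ misses some $E_nu$. Then $\|p\un_{P\setminus N}\|=1$ for all such $N$, so $p\notin I$.

To prove the claim, let $N$ be a Boolean combination of constructible ideals containing infinitely many $gu$. Every constructible ideal is a finite intersection of sets $P\cap\gamma^{-1}P$, $\gamma\in G$. So there is a finite $\Theta\subseteq G$ such that membership of $s\in P$ in $N$ depends only on $\{\gamma\in\Theta\mid\gamma s\in P\}$. Infinitely many $g\in E$ with $gu\in N$ give the same set $Eg^{-1}\cap\Theta$. Choose one of them such that no element of $\Theta$ has a reduced form ending in $u^{-1}g^{-1}$. Choose $i$ such that $D_i\cap\Theta=Eg^{-1}\cap\Theta$ and $v_i^{\pm1}$ occurs in no element of $\Theta$. Then
$$
\gamma gu\in P\quad\Longleftrightarrow\quad\gamma v_is\in P\qquad(\gamma\in\Theta,\ s\in P).
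$$
For $\gamma\in\Lambda$ this is the choice of $i$. For $\gamma\notin P_0$ both sides are false, as no inverse letter cancels. For $\gamma\in P_0\setminus\Lambda$ both products have at least two letters and the same initial segment $g_0z_1$. It follows that $v_iP\subseteq N$, so $N$ is not negligible.
\end{proof}

\end{document}
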